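\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Kb}{\overline{K}}
\newcommand{\tp}{\tilde{\pi}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Transcendence of meromorphic Drinfeld modular forms]{Transcendence of the meromorphic Drinfeld modular forms attached to quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sums of $-k$-th powers of quadratic polynomials over $\Fq[\theta]$ with a fixed imaginary discriminant. They are the function field analogues of Bengoechea's meromorphic modular forms $f_{k,D}$. As over $\mathbb{Q}$, each one splits into a form with algebraic Fourier coefficients and a cusp form. Over $\mathbb{Q}$ the transcendence of the cuspidal part is an open problem. We prove it over $\Fq(\theta)$, $q$ odd, for every discriminant and for all even $k\leq X$ with $O((\log X)^C)$ exceptions. Infinitely many exceptions do occur.
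\end{abstract}

\maketitle

\section{Introduction}

Summing a fixed negative power of the integral linear polynomials in $z$ gives an Eisenstein series, whose Fourier coefficients are rational up to a power of $\pi$. The next sums to consider are
$$
\pi^{-k}\sum_{b^2-4ac=D,\ a>0}(az^2+bz+c)^{-k}\qquad(k\geq2).
$$
For $D>0$ they go back to Zagier \cite{Z}. For $D<0$ they are modular forms of weight $2k$ with poles at CM points. Bengoechea \cite{B} proved that they are then the sum of a form with algebraic Fourier coefficients and a cusp form, which she called the transcendent part. She left open whether this part is in fact transcendental. The first case is a multiple of $\Delta$, for $k=6$ and $D=-3$.

These functions have since been related to higher Green's functions \cite{BKP} and to mixed motives \cite{BF}. They are the differentials of the third kind attached to Heegner cycles. In weight 2, Scholl \cite{S} deduced from a theorem of Waldschmidt that a canonical differential of the third kind has algebraic coefficients only if its residue divisor is torsion. This is the transcendence input in the theorem of Bruinier and Ono \cite{BO} on harmonic Maass forms. The corresponding statement in higher weight is conjectural \cite{ABS}, because the periods involved are no longer those of an algebraic group.

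We prove nothing here about the forms over $\mathbb{Q}$. We answer the same question over the rational function field, for every discriminant and almost every weight. Earlier transcendence theorems for Drinfeld modular forms, such as those of Yu \cite{Y} and Chang \cite{C12}, concern their values at points and reduce to periods of Drinfeld modules. The numbers studied here depend on the cohomology of the whole modular curve.

Let $q$ be a power of an odd prime $p$. We put $A=\Fq[\theta]$, $K=\Fq(\theta)$ and $K_\infty=\Fq((1/\theta))$, with $|\theta|=q$. We denote by $\Ci$ the completed algebraic closure of $K_\infty$ and by $\Kb$ the algebraic closure of $K$ in $\Ci$. The words algebraic and transcendental refer to $K$. The group $\Gamma=\mathrm{SL}(2,A)$ acts on $\Omega=\Ci\smallsetminus K_\infty$. Fourier coefficients are taken with respect to
$$
u(z)=\tp^{-1}\sum_{b\in A}\frac1{z+b},
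$$
where $\tp$ is the Carlitz period. A \emph{class} is a $\Gamma$-equivalence class $\A$ of polynomials $Q=az^2+bz+c\in A[z]$ whose discriminant $D$ is not a square in $K_\infty$. For $k\geq1$ we define
$$
f_{k,\A}(z)=\tp^{-k}\sum_{Q\in\A}\frac{1}{Q(z)^k},
$$
and we let $f_{k,D}$ be the sum of the $f_{k,\A}$ over the classes of discriminant $D$. It vanishes for odd $k$ and is non-zero for even $k$. The analogue of Bengoechea's decomposition holds.

\medskip
\textbf{Theorem I.} \textit{The function $f_{k,\A}$ is the sum of a meromorphic modular form with algebraic Fourier coefficients and a cusp form of weight $2k$ which is $O(u^2)$.}
\medskip

There is no non-zero cusp form of this kind for $k\leq q$, and $f_{pk,\A}=f_{k,\A}^p$. Hence $f_{k,\A}$ has algebraic coefficients whenever $k=p^rk_0$ with $k_0\leq q$. Our main result says that all weights with this behaviour have a similarly sparse shape.

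\medskip
\textbf{Theorem II.} \textit{Let $\Sigma$ be a finite set of classes. There is an effective constant $C=C(\Sigma)$ such that, if $k$ is not a sum of at most $C$ integers of the form $\pm p^r$, then every non-zero $\Ci$-linear combination of the functions $f_{k,\A}$ $(\A\in\Sigma)$ has a transcendental Fourier coefficient.}

\textit{In particular, for each $D$, the function $f_{k,D}$ has a transcendental Fourier coefficient for all but $O((\log X)^C)$ of the even integers $k\leq X$.}
\medskip

The proof has two steps. First we deform the residues of a modular form into entire functions of a variable $t$. The Cartier operator shows that these functions satisfy Frobenius difference equations, so that the linear independence criterion of Anderson, Brownawell and Papanikolas \cite{ABP} applies. This gives, in every weight, a substitute for the theorem of Waldschmidt and Scholl: if $f_{k,\A}$ is algebraic, then so is a logarithmic differential attached to $\A$ (Proposition \ref{lift}). In the second step we contradict this by the product formula.

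The deformation uses Pellarin's vectorial modular forms \cite{P}. Residues of Drinfeld modular forms were introduced by Teitelbaum \cite{T}, and logarithmic differentials in weight 2 by Gekeler and Reversat \cite{GR}. The module $\M$ below is a concrete dual version, with poles allowed, of B\"ockle's cohomology of crystals \cite{Bo}. Its finiteness property is the contraction argument of Anderson \cite{A}. The role of digit sums in the second step was suggested by the identities of Angl\`es and Pellarin \cite{AP}.

In the next section we prove convergence and compute Fourier expansions. Theorem I is proved in the third section and Theorem II in the fourth. In the appendix we make the result explicit for the smallest discriminant.

\section{Convergence and Fourier coefficients}

We write $\im(z)$ for the distance from $z$ to $K_\infty$. For $\rho\in q^{\mathbb{Q}}$ with $\rho<1$, the set
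$$
\Omega_\rho=\{z:\ |z|\leq\rho^{-1},\ \im(z)\geq\rho\}
$$
is a closed disk with finitely many open disks of radius $\rho$ removed. These sets exhaust $\Omega$.

We have $\tp\in(-\theta)^{1/(q-1)}K_\infty$ and $|\tp|=q^{q/(q-1)}$. The function $e(z)=1/u(z)=\tp z\prod_{0\neq b\in A}(1-z/b)$ is entire and $\Fq$-linear with kernel $A$, and $du=-\tp u^2dz$. The product for $e$ and the series for $u$ give
\begin{equation}\label{sizee}
|e(z)|\leq|\tp|/q\ \text{ if }\im(z)\leq 1/q,\qquad |e(z)|\geq|\tp|\ \text{ if }\im(z)\geq1.
\end{equation}

We fix a square root of each discriminant. The roots of $Q$ are
$$
\tau_Q=\frac{-b+\sqrt D}{2a},\qquad \tau'_Q=\frac{-b-\sqrt D}{2a},
$$
and $\im(\tau_Q)=\im(\tau_Q')=|\sqrt D/a|$. We denote by $\A/A$ a set of representatives of $\A$ modulo translations. It contains finitely many polynomials for each value of $a$. If $|a|$ is minimal in $\A$ and $|b|<|a|$, then $|a|\leq|c|$ and $|D|=|ac|$. So every class contains a polynomial with $|a|\leq|\sqrt D|$, and there are finitely many classes of each discriminant.

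\begin{prop}\label{conv}
As $Q$ runs through $\A$, the functions $1/Q(z)$ tend to $0$ uniformly on each $\Omega_\rho$. The sum $f_{k,\A}$ is a meromorphic modular form of weight $2k$ for $\Gamma$.
\end{prop}

\begin{proof}
If $|a|>|\sqrt D|/\rho$, then $|Q(z)|=|a|\,|z+b/2a|^2\geq|a|\rho^2$ on $\Omega_\rho$. For fixed $a$ and large $|b|$ we have $|Q(z)|=|b^2/a|$ on $\Omega_\rho$. This proves convergence, and the transformation law follows because $\Gamma$ permutes $\A$. For $\im(z)>|\sqrt D|$ we have $|Q(z)|\geq|a|\im(z)^2$, so $f_{k,\A}$ vanishes at the cusp.
\end{proof}

The only polynomials in $\A$ sharing a root with $Q$ are $Q$ and possibly $-Q$. Thus either $f_{k,\A}=0$, which happens when $\A=-\A$ and $k$ is odd, or $f_{k,\A}$ has a pole of order $k$ at each root. In the second case its principal part at $\tau_Q$ is $\nu_\A$ times that of $(\tp Q)^{-k}$, with $\nu_\A\in\{1,2\}$.

We also use the logarithmic differentials
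$$
\eta_Q=\frac{dz}{z-\tau_Q}-\frac{dz}{z-\tau'_Q}=\frac{\sqrt D\,dz}{Q(z)}.
$$

\begin{prop}\label{fourier}
For large $\im(z)$ we have
\begin{equation}\label{expf}
f_{k,\A}=\tp^{1-k}\sum_{m\geq1}u^{m+1}\sum_{Q\in\A/A}(\Res_{\tau_Q}+\Res_{\tau'_Q})\frac{e(w)^m\,dw}{Q(w)^k}.
\end{equation}
If the constants $c_Q\in\Fq$ are invariant under translation, then
\begin{equation}\label{explog}
\sum_{Q\in\A}c_Q\eta_Q=-\sum_{m\geq1}\Big(\sum_{Q\in\A/A}c_Q\big(e(\tau_Q)^m-e(\tau'_Q)^m\big)\Big)u^m\,\frac{du}{u}.
\end{equation}
\end{prop}

\begin{proof}
The function $Q(z)^{-k}$ is the sum of the residues of $Q(w)^{-k}dw/(z-w)$ at the two roots. We sum over translates using
$$
\sum_{b\in A}\frac1{z+b-w}=\frac{\tp}{e(z)-e(w)}=\tp\sum_{m\geq0}e(w)^mu^{m+1}.
$$
The term $m=0$ drops out by the residue theorem. The remaining sum over $\A/A$ converges uniformly near the cusp, by the last estimate in the previous proof. The same computation with $k=1$ gives \eqref{explog}.
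\end{proof}

\section{Algebraic properties of Fourier coefficients}

We first collect the facts on Drinfeld modular forms that we need; see \cite{G}. The lattice $\tp(Az+A)$ belongs to the Drinfeld module $\theta X+g(z)X^q+\Delta(z)X^{q^2}$, and $\Delta=-h^{q-1}$. The ring of modular forms for $\Gamma$ is $\Ci[g,h]$, where $g$ and $h$ have weights $q-1$ and $q+1$. The series $g$ and $-h/u$ lie in $1+uA[[u]]$, and the explicit expansions in \cite[\S6 and \S9]{G} show that their coefficients of $u^m$ have absolute value at most $|\tp|^m$. The form $h$ has no zeros in $\Omega$. The form $g$ has simple zeros, which form the orbit of $\mathbb{F}_{q^2}\smallsetminus\Fq$. The function
$$
J=g^{(q+1)/2}\,h^{-(q-1)/2}
$$
identifies $\Gamma\backslash\Omega$ with the affine line. Its ramification indices are $1$ and $(q+1)/2$, and its values at the CM points $\tau_Q,\tau_Q'$ are algebraic.

We call a meromorphic modular form \emph{algebraic} if it lies in $\Kb(g,h)$. By linear algebra, this is equivalent to having algebraic Fourier coefficients. If $F$ is algebraic of weight 2, then $F\tp\,dz\in\Kb(J)\,dJ$.

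\subsection*{The variable $t$}
For a Laurent series $\phi=\sum\phi_lt^l$ whose coefficients are numbers or functions, we write $\phi^{(N)}=\sum\phi_l^{q^N}t^l$. For $a\in A$ we write $a(t)$ for the polynomial obtained by replacing $\theta$ by $t$, and similarly for vectors and matrices.

To an element $\lambda$ of a lattice with exponential function $\exp$ one attaches the series $G_\lambda=\sum_{l\geq0}\exp(\lambda/\theta^{l+1})t^l$. It is additive in $\lambda$, and $G_{a\lambda}=a(t)G_\lambda$. For the element $\tp$ of $\tp A$ this is the Anderson--Thakur function $\omega(t)$. It is meromorphic on $\Ci$, it satisfies $\omega^{(1)}=(t-\theta)\omega$, and $(t-\theta)\omega$ has the value $-\tp$ at $\theta$. For the lattice $Az+A$ we put
$$
\bd=(d_1,d_2)=\tp\,\omega^{-1}(G_z,G_1).
$$
By \cite{P}, the vector $\bd(z,t)$ is analytic on $\Omega\times\Ci$, and
\begin{gather}
\bd(z,\theta)=(z,1),\qquad \bd=g\,\bd^{(1)}+(t-\theta^q)\Delta\,\bd^{(2)},\label{diff}\\
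W:=\det(\bd,\bd^{(1)})\in\frac{\Fq^\times}{(t-\theta)\,\omega\,h},\qquad d_2\in1+uA[t][[u]].\label{wr}
\end{gather}
By induction from \eqref{diff}, the coefficient of $u^m$ in $d_2$ has Gauss norm at most $|\tp|^m$.

From now on $s=k-1$ and $n=2s$. We identify a vector $(\xi_i)_{0\leq i\leq n}$ with the linear form $X^iY^{n-i}\mapsto\xi_i$ on homogeneous polynomials of degree $n$. Given two vectors $x,y$ of length two, we define linear forms $[x,y]_r$ by
$$
P(x+wy)=\sum_{r=0}^n[x,y]_r(P)\,w^r.
$$
They form a basis if $x$ and $y$ are independent. The middle one, $[x,y]_s$, is symmetric in $x,y$ and of degree $s$ in each. Hence $[x,y]_s=\Lambda(xy)$, where $xy$ is the product in the symmetric square and $\Lambda$ is a $\mathrm{GL}_2$-equivariant polynomial map, homogeneous of degree $s$, with integer coefficients.

With $v=(\tau_Q,1)$ and $v'=(\tau_Q',1)$, the tensor $\check Q=a\,vv'$ has coefficients $c,-b,a$. So
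$$
\lambda_Q:=\Lambda(\check Q)=a^s[v,v']_s
$$
belongs to $A^{n+1}$. Finally we define
\begin{equation}\label{defj}
j=j(k)=\max\Big\{i\ :\ 0\leq i\leq s,\ \ p\nmid\tbinom{s+i}{s}\Big\}.
\end{equation}

\begin{lemma}\label{lam}
For $0\leq i\leq n$ we have
$$
\Res_{\tau_Q}\frac{z^i\,dz}{Q(z)^k}=-\Res_{\tau'_Q}\frac{z^i\,dz}{Q(z)^k}=(-1)^s\,(\sqrt D)^{1-2k}\,\lambda_{Q,i}.
$$
Moreover $\lambda_{Q,i}=0$ for $i<s-j$, the integer $s-j$ is even, and
$$
\lambda_{Q,s-j}=\tbinom{s+j}{s}\,a^jD^{(s-j)/2}\neq0.
$$
\end{lemma}

\begin{proof}
We drop the index $Q$ on the roots. The substitution $z=(\tau+\tau'w)/(1+w)$ gives
$$
\frac{P(z,1)\,dz}{Q(z)^k}=(-1)^sa^{-k}(\tau-\tau')^{1-2k}\,P(v+wv')\,\frac{dw}{w^k},
$$
and $\tau-\tau'=\sqrt D/a$. This proves the first formula. The value of $\lambda_Q$ on $(X-\tau'Y)^iY^{n-i}$ is $a^{s-i}(\sqrt D)^i\binom{n-i}{s}$, which gives $\lambda_{Q,i}$ for $i\leq s-j$ by induction on $i$. Since $\lambda_{Q,s-j}\in A$, the exponent $s-j$ is even.
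\end{proof}

\subsection*{Periods and the Cartier operator}
Let $\eta$ be a meromorphic differential on $\Omega$. Let $B=\{|z-x|<\rho\}$ be a disk with $x\in\Ci$ and real radius $\rho\notin q^{\mathbb{Q}}$. A thin annulus $\rho-\epsilon<|z-x|<\rho+\epsilon$ lies in $\Omega$ and contains no pole. We denote by $\Res_B\eta$ the coefficient of $dz/(z-x)$ in the Laurent expansion there. We call these numbers the \emph{periods} of $\eta$, and write $\Per(\eta)$ for the family of all of them. They include the residues at the poles.

The Cartier operator $\Ca$ is given on any disk or annulus by
$$
\Ca\Big(\sum_mc_m(z-x)^m\frac{dz}{z-x}\Big)=\sum_mc_{qm}^{1/q}(z-x)^m\frac{dz}{z-x}.
$$
It does not depend on the coordinate, it fixes each $\eta_Q$, and it turns a pole of order $l$ into one of order at most $\lceil l/q\rceil$. We apply $\Ca$ and $\Per$ to vectors and to Laurent series in $t$ coefficient by coefficient. Then
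\begin{equation}\label{car}
\Ca(\phi^{(1)}\eta)=\phi\,\Ca\eta,\qquad\Per(\Ca\eta)=\Per(\eta)^{(-1)}.
\end{equation}

Let $Z\subset\Kb$ be a finite set containing $0$. We denote by $\M=\M_Z$ the $\Kb[t]$-module spanned by the vectors of differentials
$$
\mathbf{e}_r\,\alpha,\qquad\text{where }\ \mathbf{e}_r=(h/g)^{s+r(q-1)/2}\,[\bd,\bd^{(1)}]_r\quad(0\leq r\leq n)
$$
and $\alpha\in\Kb(J)dJ$ has poles only in $Z\cup\{\infty\}$. The periods of elements of $\M$ are entire functions of $t$. If $f$ is algebraic of weight $2k$ with poles only above $Z$, then
$$
\mu_f=f\,[\bd,\bd^{(1)}]_0\,\tp\,dz
$$
belongs to $\M$, and its value at $t=\theta$ is $(\tp f(z)z^idz)_{0\leq i\leq n}$.

\begin{lemma}\label{fin}
Every element of $\M$ lies in a finitely generated $\Kb[t]$-submodule of $\M$ which is stable under $\Ca$.
\end{lemma}

\begin{proof}
By \eqref{diff},
$$
[\bd,\bd^{(1)}]_r=\sum_{l=0}^{n-r}\tbinom{n-l}{r}g^{n-l-r}\big((t-\theta^q)\Delta\big)^{l}\,[\bd,\bd^{(1)}]_l^{(1)}.
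$$
Comparing weights, we get $\mathbf{e}_r=\sum_lB_{rl}\,\mathbf{e}_l^{(1)}$ with $B_{rl}\in\Kb[t,J,J^{-1}]$. Hence $\Ca(\mathbf{e}_r\alpha)=\sum_l\mathbf{e}_l\,\Ca(B_{rl}\alpha)$. Let $b$ bound the pole orders of the $B_{rl}$. If the poles of $\alpha$ have order at most $N$, those of $\Ca(B_{rl}\alpha)$ have order at most $\lceil(N+b)/q\rceil$. This is at most $N$ when $N$ is large.
\end{proof}

Let $\tau$ be a root of $Q$, and choose $\varpi$ with $\varpi^{q+1}=h(\tau)$. If $F$ is algebraic of weight $\kappa$ and regular at $\tau$, then $F(\tau)\in\varpi^\kappa\Kb$, because $F^{q+1}/h^\kappa\in\Kb(J)$. Put $x=\varpi\,\bd(\tau,t)$. By \eqref{diff}, the plane $E=\Kb(t)x+\Kb(t)x^{(1)}$ is stable under $\phi\mapsto\phi^{(1)}$. Hence so is
$$
V_\tau=\bigoplus_{r=0}^n\Kb(t)\,[x,x^{(1)}]_r.
$$

\begin{lemma}\label{cm}
We have $\Res_\tau\mu\in V_\tau$ for every $\mu\in\M$, and $\omega^{-s}\lambda_Q(t)\in V_\tau$.
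\end{lemma}

\begin{proof}
Since $\Res_\tau\mu=(\Res_\tau\Ca^N\mu)^{(N)}$, we may assume that $\mu$ has at most a simple pole at $\tau$. The differential $dJ/(J-J(\tau))$ has a simple pole at $\tau$ with residue in $\mathbb{F}_p^\times$. Write
$$
\mu=\sum_rF_r\,[\bd,\bd^{(1)}]_r\,\frac{dJ}{J-J(\tau)},
$$
where $F_r$ is a polynomial in $t$ whose coefficients are algebraic of weight $n+(q-1)r$. As $W(\tau,t)\neq0$, the $F_r$ are regular at $\tau$. So $F_r(\tau)\in\varpi^{n+(q-1)r}\Kb[t]$, which gives the first statement.

The Drinfeld module of the lattice $\tp\varpi(A\tau+A)$ has the algebraic coefficients $g(\tau)\varpi^{1-q}$ and $\Delta(\tau)\varpi^{1-q^2}$. Multiplication by $2a\tau+b$ acts on the basis $\tp\varpi(\tau,1)$, viewed as a column, by the matrix
$$
M=\begin{pmatrix}-b&-2c\\2a&b\end{pmatrix}.
$$
It corresponds to an endomorphism $\sum c_iX^{q^i}$, which has coefficients in $\Kb$. The vector of series $G_\lambda$ for this basis is $\omega x$, so $M(t)\,\omega x=\sum c_i(\omega x)^{(i)}$. Therefore $M(t)$ preserves $E$. For all vectors $x,y$ we have, in the symmetric square,
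$$
(M(t)x)\,y-x\,(M(t)y)=2\det(x,y)\,\check Q(t),
$$
as one checks on the standard basis. Taking $y=x^{(1)}$ and using \eqref{wr}, we obtain $\omega^{-1}\check Q(t)\in\mathrm{Sym}^2E$. Applying $\Lambda$ gives the second statement.
\end{proof}

\begin{theorem}\label{dec}
We have $f_{k,\A}=f_0+F$, where $f_0$ is algebraic and $F\in h^2\,\Ci[g,h]$, both of weight $2k$.
\end{theorem}

\begin{proof}
Let $\Phi\in\Kb[g,h]$ be a modular form with constant term $1$ whose zeros are simple and are the roots of the polynomials in $\A$. One can take a product of factors $g$ or $g^{(q+1)/2}-\beta h^{(q-1)/2}$. By \eqref{expf}, $\Phi^kf_{k,\A}\in h^2\Ci[g,h]$. So we can write $f_{k,\A}=\sum_lc_lf_l$, with $\Phi^kf_l\in h^2\Kb[g,h]$ and with $c_0=1,c_1,c_2,\dots$ linearly independent over $\Kb$. It suffices to show that $f_l$ is regular at each root $\tau$ when $l\geq1$.

By \eqref{wr}, the values of the $[x,x^{(1)}]_r$ at $t=\theta$ form a basis of $\Ci^{n+1}$. Let $V$ be their $\Kb$-span. An element of $V_\tau$ which is regular at $\theta$ has its value in $V$. Put $R(f)=(\Res_\tau\tp fz^idz)_i$. Lemma \ref{cm}, applied to $\mu_{f_l}$, gives $R(f_l)\in V$. Applied to $((t-\theta)\omega)^{-s}\lambda_Q(t)$ it gives $\tp^{-s}\lambda_Q\in V$, so that $R(f_{k,\A})\in V$ by Lemma \ref{lam}. Hence $R(f_l)=0$ for $l\geq1$. Since the pole of $f_l$ has order at most $k\leq n+1$, there is no pole.
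\end{proof}

This proves Theorem I.

\section{Transcendence of Fourier coefficients}

We begin by showing that periods detect the differentials which survive the Cartier operator.

\begin{lemma}\label{zero}
Let $\eta$ be a meromorphic differential on $\Omega$ with $\Ca^d\eta=\eta$ for some $d\geq1$. If all its periods vanish, then $\eta=0$.
\end{lemma}

\begin{proof}
The poles of $\eta$ are at most simple and have residue zero, so $\eta$ is holomorphic. Take $\rho\in q^{\mathbb{Q}}\smallsetminus q^{\mathbb{Z}}$ small, and let $x$ run through centers in $K_\infty$ of the holes of $\Omega_\rho$. The Mittag-Leffler expansion of $\eta$ on $\Omega_\rho$ is
$$
\eta=\sum_{m\geq1}\Big(c_mz^m\frac{dz}{z}+\sum_xc_{x,m}(z-x)^{-m}\frac{dz}{z-x}\Big),
$$
because the coefficients of the $dz/(z-x)$ are periods. We have $|c_m|\rho^{-m}\to0$ and $c_{q^dm}=c_m^{q^d}$, so $|c_m|\leq\rho^m$. Likewise $|c_{x,m}|\leq\rho^m$. Thus $|\eta/dz|\leq\rho\max(1,\im(z)^{-2})$ on $\Omega_\rho$. We now fix $z$ and let $\rho\to0$.
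\end{proof}

\begin{lemma}\label{inj}
Let $\N$ be a finite-dimensional subspace of $\Kb(t)\M$ with $\Ca\N=\N$. Then $\Per$ is injective on $\N$.
\end{lemma}

\begin{proof}
The semilinear map $\Ca$ is bijective on $\N$, hence also on the kernel of $\Per$. Suppose that this kernel is non-zero, and choose a basis $\mu_1,\dots,\mu_l$ of it in $\M$. Choose $\zeta\in\overline{\mathbb{F}}_q$ such that $\mu_1|_{t=\zeta}\neq0$ and such that the matrix of $\Ca$ is defined and invertible at all conjugates of $\zeta$. Only finitely many $\zeta$ are excluded.

Let $Y_\zeta$ be the $\Ci$-span of the $\mu_i|_{t=\zeta}$. Then $\Ca Y_\zeta=Y_{\zeta^{1/q}}$, and similarly for the conjugates. So $\Ca^d$ is bijective on $Y_\zeta\neq0$, where $d$ is the degree of $\zeta$. By Lang's theorem it has a non-zero fixed vector. This contradicts Lemma \ref{zero}.
\end{proof}

We use the criterion of \cite{ABP} in the form given by Chang \cite[Theorem 1.2]{C09}.

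\medskip
\textit{Let $\psi$ be a column of entire functions of $t$ with $\psi^{(-1)}=\Phi\psi$, where $\Phi$ is a square matrix over $\Kb[t]$ and $\det\Phi(0)\neq0$. Let $\xi\in\Kb\smallsetminus\overline{\mathbb{F}}_q$ satisfy $\det\Phi(\xi^{1/q^i})\neq0$ for all $i\geq1$. Then every $\Kb$-linear relation between the entries of $\psi(\xi)$ is the specialization of a $\Kb[t]$-linear relation between the entries of $\psi$.}

\begin{lemma}\label{abp}
Let $R$ be a finitely generated $\Kb[t]$-module of entire functions which is stable under $\phi\mapsto\phi^{(-1)}$. Put $\xi=\theta^{1/q^N}$. For all large $N$, evaluation at $\xi$ is injective on $R/(t-\xi)R$.
\end{lemma}

\begin{proof}
The module $R$ is free. A basis $\psi$ satisfies $\psi^{(-1)}=\Phi\psi$ with $\det\Phi\neq0$. If $\det\Phi(0)\neq0$, the criterion applies for large $N$. In general, choose $\zeta\in\mathbb{F}_{q^d}$ none of whose conjugates is a root of $\det\Phi$. We then apply the criterion with $q^d$, $t-\zeta$ and $\Phi^{(1-d)}\cdots\Phi^{(-1)}\Phi$ in place of $q$, $t$ and $\Phi$.
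\end{proof}

We now fix a finite set $\Sigma$ of classes. Two classes with a common root are proportional, and so are their functions $f_{k,\A}$. After passing to a subset, we may therefore assume that different classes in $\Sigma$ have no common root and that $f_{k,\A}\neq0$ for all $\A\in\Sigma$. We let $Z$ consist of $0$ and the values of $J$ at the roots. We put
$$
\Lo_\A=\sum_{Q\in\A}\lambda_Q(t)\,\eta_Q.
$$
By Proposition \ref{conv} this converges coefficient by coefficient in $t$, and $\Ca\Lo_\A=\Lo_\A$. The entries of $p_\A=\Per(\Lo_\A)$ are given by the finite sums
$$
\Res_B\Lo_\A=\sum_{Q\in\A}\big(1_B(\tau_Q)-1_B(\tau_Q')\big)\lambda_Q(t),
$$
so they lie in $\Fq[t]$. The residue at $\tau_Q$ is $\nu_\A\lambda_Q(t)\neq0$. In particular the $p_\A$ are linearly independent, and so are their values at $\theta$.

The following statement holds in every weight.

\begin{prop}\label{lift}
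Suppose that a non-zero $\Ci$-linear combination $f$ of the $f_{k,\A}$ $(\A\in\Sigma)$ is algebraic. Then there are $b_\A\in\Fq[t]$, not all zero, such that
\begin{equation}\label{alg}
\Lo:=\sum_{\A\in\Sigma}b_\A\Lo_\A\ \in\ \omega^s\,\Kb(t)\,\M.
\end{equation}
\end{prop}

\begin{proof}
Put $\psi=\Per(\mu_f)$. By Lemma \ref{lam}, the value $\psi(\theta)$ is a non-zero linear combination of the $p_\A(\theta)$. Let $\N$ be a finitely generated $\Ca$-stable module containing $\mu_f$, as in Lemma \ref{fin}. Then $\mathcal{P}=\Per(\N)$ is a free $\Kb[t]$-module of finite rank, stable under $\phi\mapsto\phi^{(-1)}$.

The $\Ci((t))$-span of $\mathcal{P}$ and the $p_\A$ has finite dimension. So we can choose finitely many coordinates which determine its elements and on which $\psi(\theta)\neq0$. We keep only these coordinates. Let $L$ be a matrix over $\Fq[t]$ whose kernel, over $\Fq(t)$ and hence over $\Ci((t))$, is spanned by the $p_\A$. Then $(L\psi)(\theta)=0$.

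We claim that $L$ is not injective on $\mathcal{P}$. Suppose that it is, and let $\psi_1,\dots,\psi_l$ be a basis of $\mathcal{P}$. Let $R$ be the module generated by the entries of the $\psi_i$. The vectors $L\psi_i$ have entries in $R$ and are linearly independent over $\Kb[t]$. They remain independent modulo $(t-\xi)R$ for all but finitely many $\xi$. By Lemma \ref{abp}, their values at $\xi=\theta^{1/q^N}$ are linearly independent over $\Kb$ for large $N$. Write $\psi^{(-N)}=\sum c_i\psi_i$ with $c_i\in\Kb[t]$. Since
$$
(L\psi^{(-N)})(\xi)=\big((L\psi)(\theta)\big)^{1/q^N}=0,
$$
all the $c_i(\xi)$ vanish. Then $\psi(\theta)=\psi^{(-N)}(\xi)^{q^N}=0$, a contradiction. This proves the claim.

The space of $\mu\in\Kb(t)\N$ with $L\Per(\mu)=0$ is stable under $\Ca$, and by the claim it contains an element with non-zero periods. Its image $\N'$ under a high power of $\Ca$ is therefore non-zero and satisfies $\Ca\N'=\N'$. By Lemma \ref{inj}, $\Per$ is injective on $\N'$. For $\mu\in\N'$ we write
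$$
\Per(\omega^s\mu)=\sum_\A b_\A(\mu)\,p_\A,\qquad b_\A(\mu)\in\Ci((t)).
$$
For $Q\in\A$ this gives $\Res_{\tau_Q}\mu=\nu_\A b_\A(\mu)\,\omega^{-s}\lambda_Q(t)$. So $b_\A(\mu)\in\Kb(t)$ by Lemma \ref{cm}.

The vectors $(b_\A(\mu))_\A$ thus form a non-zero subspace of $\Kb(t)^\Sigma$. It is stable under $\phi\mapsto\phi^{(-1)}$, because $\Ca$ preserves $\omega^s\N'$. Its reduced echelon basis is then fixed by this map, and so has entries in $\Fq(t)$. Hence we can choose $\mu\neq0$ with all $b_\A=b_\A(\mu)$ in $\Fq[t]$.

The element $\Ca(\omega^s\mu)-\omega^s\mu$ of $\omega^s\N'$ has zero periods, so it vanishes. Now every coefficient in $t$ of $\omega^s\mu-\Lo$ is fixed by $\Ca$ and has zero periods. Lemma \ref{zero} gives $\Lo=\omega^s\mu$.
\end{proof}

It remains to rule out \eqref{alg}. By Lemma \ref{lam} and \eqref{explog}, the first non-zero component of $\Lo$ is
$$
\Lo_{s-j}=-\sum_{m\geq1}S_m\,u^m\frac{du}{u},
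$$
where
\begin{equation}\label{Sm}
S_m=\sum_{\A\in\Sigma}\ \sum_{Q\in\A/A}b_\A(t)\,\lambda_{Q,s-j}(t)\,\big(e(\tau_Q)^m-e(\tau_Q')^m\big).
\end{equation}
We denote by $\ell_q(j)$ the sum of the digits of $j$ in base $q$. For a finite extension of $K$, we let $|\cdot|_v$ run through the absolute values extending the normalized ones of $K$, with the usual weights $n_v$. Thus $\sum n_v\log_q|x|_v=0$ for $x\neq0$, and the height $\hgt(x)=\sum n_v\log_q\max(1,|x|_v)$ satisfies $\hgt(\theta)=1$. We put $H=\sum_{\beta\in Z}\hgt(\beta)$.

\begin{prop}\label{ineq}
If \eqref{alg} holds and $S_m\neq0$, then
$$
\ell_q(j)\leq m\,\big(q+(q-1)H\big).
$$
\end{prop}

\begin{proof}
We first show that the functions $x_m=\omega^{-j}S_m$ are rational. We evaluate \eqref{alg} on the polynomial $P=(d_2X-d_1Y)^{s-j}Y^{s+j}$. Since $\Lo_i=0$ for $i<s-j$, we have $\Lo(P)=d_2^{s-j}\Lo_{s-j}$. On the other hand,
$$
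P(\bd+w\bd^{(1)})=(-wW)^{s-j}\,(d_2+wd_2^{(1)})^{s+j}.
$$
By \eqref{wr}, there is therefore a non-zero $\delta\in\Kb[t]$ such that $\delta\sum_mx_mu^m$ lies in the $\Kb[t]$-algebra generated by
\begin{equation}\label{gens}
u^{\pm1},\quad g^{\pm1},\quad h^{\pm1},\quad d_2^{\pm1},\quad d_2^{(1)},\quad dJ/du,\quad (J-\beta)^{-1}\ \ (\beta\in Z).
\end{equation}
This algebra is contained in $\Kb[t]((u))$. So every $\delta x_m$ is a polynomial, with coefficients in one finite extension of $K$. From \eqref{Sm} we get $S_{qm}=S_m^{(1)}$, and hence
\begin{equation}\label{rec}
x_{q^Nm}=x_m^{(N)}\prod_{l=0}^{N-1}(t-\theta^{q^l})^j.
\end{equation}

Next we locate the poles of $x_m$. Let $\alpha\notin\overline{\mathbb{F}}_q$ be a pole. For large $N$ the point $\alpha^{q^N}$ is not a root of $\delta$, so the pole of $x_m^{(N)}$ there is cancelled by the product in \eqref{rec}. Thus $\alpha=\theta^{1/q^i}$ for some $i\geq1$, and the pole has order at most $j$.

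The coefficients of $S_m$ and of $\omega$ lie in the field $F$ generated over $K_\infty$ by $\tp$ and the square roots of the discriminants in $\Sigma$. So the rational function $x_m$ lies in $F(t)$. The extension $F/K_\infty$ is separable, so $t^{q^i}-\theta$ is irreducible over $F$. Hence the order of the pole at $\theta^{1/q^i}$ is a multiple of $q^i$. It follows that, for a suitable non-zero $\delta_0\in\Fq[t]$,
$$
y=\delta_0\,x_m\prod_{i\geq1}(t^{q^i}-\theta)^{\lfloor j/q^i\rfloor}
$$
is a non-zero polynomial.

Finally we estimate the Gauss norms $\|y\|_v$. Let $R_v$ be the maximum of $1$, of the $|\beta|_v$ for $\beta\in Z$, and, if $v$ lies above $\infty$, of $|\tp|$. Then
$$
\sum_vn_v\log_qR_v\leq\frac{q}{q-1}+H.
$$
The series $g$, $h/u$, $d_2$, $d_2^{(1)}$ and $u^{(q-1)/2}(J-\beta)$ have constant term $\pm1$, and their coefficients of $u^l$ have norm at most $R_v^l$. The same then holds for their inverses. So the series \eqref{gens}, and all polynomials in them, have coefficients of norm $O(R_v^l)$. In particular $\|x_l\|_v=O(R_v^l)$ as $l\to\infty$. The implied constant depends on $k$, but $R_v$ does not.

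Put $T_v=\max(1,|\theta|_v)$. We take norms and $q^N$-th roots in \eqref{rec} and let $N\to\infty$. This gives
$$
\|x_m\|_v\leq R_v^m\,T_v^{-j/(q-1)}.
$$
We have $\|\delta_0\|_v=1$, $\|t^{q^i}-\theta\|_v=T_v$ and $\sum_{i\geq1}\lfloor j/q^i\rfloor=(j-\ell_q(j))/(q-1)$. Therefore
$$
\|y\|_v\leq R_v^m\,T_v^{-\ell_q(j)/(q-1)}.
$$
The product formula for a non-zero coefficient of $y$ gives the stated inequality.
\end{proof}

\begin{lemma}\label{van}
There is an effective $m_0$, depending on $\Sigma$ but not on $k$ or on the non-zero vector $(b_\A)$, such that $S_m\neq0$ for some $m\leq m_0$.
\end{lemma}

\begin{proof}
Put $\rho_0=|\tp|/q$. Let $T$ be the set of values $e(\tau)$, at roots $\tau$ of the classes in $\Sigma$, with $|e(\tau)|>\rho_0$. It is finite by \eqref{sizee}. We have
$$
\Big\|S_m-\sum_{x\in T}c_x\,x^m\Big\|\leq\rho_0^m,
$$
where $c_x\in\Fq[t]$ is the residue of $\Lo_{s-j}$ at a point $\tau$ with $e(\tau)=x$.

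Choose $\A$ with $b_\A\neq0$ and $Q\in\A$ with $|a|\leq|\sqrt D|$. Then $x=e(\tau_Q)$ lies in $T$ by \eqref{sizee}, and $c_x=\nu_\A b_\A\lambda_{Q,s-j}(t)\neq0$. So $\max\|c_x\|=1$. Inverting the Vandermonde matrix of $T$, we get for every $N$
$$
\max_{N\leq m<N+\#T}\Big\|\sum_{x\in T}c_x\,x^m\Big\|\geq\epsilon\,\min_{x\in T}|x|^N,
$$
where $\epsilon>0$ depends only on $T$. The right-hand side exceeds $\rho_0^N$ when $N$ is large in terms of $T$.
\end{proof}

\begin{lemma}\label{dig}
The integer $k$ is a sum of at most $\ell_q(j)+1$ terms $\pm p^r$ with $p^r\leq pk$.
\end{lemma}

\begin{proof}
By Kummer's theorem, $j$ is the largest integer $\leq s$ that can be added to $s$ without a carry in base $p$. If no digit of $s$ exceeds $(p-1)/2$, then $j=s$ and $k=j+1$.

Otherwise, let the digit of $p^{r-1}$ be the highest one that exceeds $(p-1)/2$. Write $s=s_1+s_0$ with $p^r\mid s_1$ and $0\leq s_0<p^r$. Then $j=s_1+j_0$ with $j_0=p^r-1-s_0$, and $k=s_1+p^r-j_0$.

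In both cases we have used $\ell_p(j)+1\leq\ell_q(j)+1$ terms.
\end{proof}

\begin{theorem}\label{main}
If a non-zero $\Ci$-linear combination of the $f_{k,\A}$ $(\A\in\Sigma)$ has algebraic Fourier coefficients, then $k$ is a sum of at most
$$
C=1+m_0\,\big(q+(q-1)H\big)
$$
terms $\pm p^r$ with $p^r\leq pk$.
\end{theorem}

\begin{proof}
Proposition \ref{lift} gives \eqref{alg}. Lemma \ref{van} and Proposition \ref{ineq} then give $\ell_q(j)\leq C-1$, and we conclude by Lemma \ref{dig}.
\end{proof}

There are $O((\log X)^C)$ such integers $k\leq X$. Taking the largest constant over the subsets of the original set $\Sigma$, we obtain Theorem II.

\section{Appendix: Explicit examples}

We work out the analogue of the discriminant $-3$. Let $\varepsilon\in\Fq$ be a non-square and $D=4\varepsilon$. Every class contains a polynomial with constant coefficients, and $\mathrm{SL}(2,\Fq)$ is transitive on $\mathbb{F}_{q^2}\smallsetminus\Fq$. So there is a single class, that of $z^2-\varepsilon$. Its roots are the zeros of $g$, so that $Z=\{0\}$ and $H=0$.

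For $k=2$, the form $g^2f_{2,D}$ has weight $2q+2$ and is $O(u^2)$, so it is a multiple of $h^2$. At a zero of $g$ we have $dg/dz=\pm\tp h$ by \cite[\S9]{G}. Comparing principal parts, with $\nu_\A=2$, we find
$$
f_{2,D}=\frac{h^2}{2\varepsilon\,g^2}.
$$

Now let $k$ be any even integer. Then $j$ is odd, by Lemma \ref{lam}. Let $m$ be the residue of $j$ modulo $q-1$ with $1\leq m\leq q-2$. Modulo translation, the polynomials with $|a|=1$ are $az^2-\varepsilon/a$ for $a\in\Fq^\times$. Up to a non-zero common factor of all terms of \eqref{Sm}, they contribute
$$
\sum_{a\in\Fq^\times}2a^{j-m}e(\sqrt\varepsilon)^m=-2e(\sqrt\varepsilon)^m.
$$
This has absolute value at least $|\tp|^m$, while by \eqref{sizee} the other terms have norm at most $(|\tp|/q)^m$. So $S_m\neq0$. By Propositions \ref{lift} and \ref{ineq},
\begin{center}
\textit{$f_{k,4\varepsilon}$ has a transcendental Fourier coefficient whenever $\ell_q(j)>qm$.}
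\end{center}
This applies for instance to $k=2+q+q^2+\dots+q^{r-1}$, for all $r\geq2q-1$ with $r\equiv1\pmod{q-1}$.

For $q=3$ we have $\varepsilon=-1$ and $m=1$, and the condition is $\ell_3(j)\geq5$. Some cases are listed below.
\begin{center}
\begin{tabular}{c|c|c|c}
$k$ & $k-1$ in base 3 & $j$ in base 3 & $f_{k,D}$\\
\hline
2 & 1 & 1 & $h^2/g^2$\\
6 & 12 & 10 & $h^6/g^6$\\
46 & 1200 & 1022 & transcendental\\
54 & 1222 & 1000 & $h^{54}/g^{54}$\\
56 & 2001 & 221 & transcendental\\
122 & 11111 & 11111 & transcendental
\end{tabular}
\end{center}
The inequality does not decide the weights for which $\ell_q(j)$ is small, such as $k=q+1$.

\end{document}
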